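\documentclass[12pt]{amsart}

\usepackage{amssymb}

\let\epsilon\varepsilon
\let\phi\varphi
\def\opn#1#2{\def#1{\operatorname{#2}}}
\opn\gp{gp} \opn\sn{sn} \opn\rank{rank} \opn\Ker{Ker}
\opn\Coker{Coker} \opn\Spec{Spec} \opn\inte{int} \opn\conv{conv}

\def\ZZ{{\mathbb Z}}
\def\NN{{\mathbb N}}
\def\QQ{{\mathbb Q}}
\def\RR{{\mathbb R}}
\def\HH{{\mathbb H}}
\def\cB{{\mathcal B}}
\def\cF{{\mathcal F}}
\def\cK{{\mathcal K}}
\def\cdh{{\mathrm{cdh}}}
\def\tK{\widetilde K}
\def\tO{\widetilde\Omega}
\def\ext{{\textstyle\bigwedge}}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}

\begin{document}

\title[Sharp bounds in the nilpotence conjecture]{Sharp bounds in the\\
Nilpotence Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
To a normal monoid $M$ of finite rank without nontrivial units we
attach a combinatorial invariant $\beta(M)$. Over any regular ring
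$R$ containing $\QQ$, the dilation by $c$ annihilates
$K_*(R[M])/K_*(R)$ if $c>\beta(M)$, and does not if $c<\beta(M)$.
For $c>1+\frac12\rank M$ we compute the image of the dilation in
every degree.
\end{abstract}

\maketitle

Let $M$ be an additive submonoid of a rational vector space, with
trivial group of units, and let $R$ be a regular ring. For $c\in\NN$
the dilation $m\mapsto cm$ induces an endomorphism $c_*$ of
$\tK_i(R[M])=K_i(R[M])/K_i(R)$, $i\ge0$. Gubeladze proved that each
element of $\tK_i(R[M])$ is annihilated by $(c_1\cdots c_j)_*$ for
$j\gg0$, whatever the sequence $c_1,c_2,\ldots\ge2$. He did so first
for fields of characteristic $0$ \cite{G1} and then for all regular
$R\supset\QQ$ \cite{G2}. Corti\~nas, Haesemeyer, Walker and Weibel
found another proof \cite{CHWW1} and removed the condition on the
characteristic \cite{CHWW3,CHWW4}.

These theorems do not say how far one has to dilate. It is observed
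in \cite[\S3]{G3} that a conjecture made there would provide, for
finitely generated $M$, some bound depending on $R$, $M$ and $i$.
Our subject is the best possible bound:
$$
\nu(R,M)=\inf\{b\in\NN\ :\ c_*\tK_*(R[M])=0\ \text{for all}\ c\ge
b\}\in\NN\cup\{\infty\}.
$$
For $R\supset\QQ$ and normal $M$ of finite rank we determine it to
within $1$, and in many cases exactly.

Let $\sn(M)=\{x\in\gp(M): kx\in M\ \text{for all}\ k\gg0\}$ be the
seminormalization of $M$. For $m\in\sn(M)$ let $V_m$ be the
$\QQ$-span of those $u\in M$ for which $km-u\in M$ for some
$k\in\NN$. If $M$ is finitely generated, this is the span of the
smallest face whose cone contains $m$. Call $m$ \emph{spanning} if
it is a sum of elements of $M$ which span $V_m$, and put
$$
\beta(M)=\inf\{b\in\NN\ :\ cm\ \text{is spanning for all}\
m\in\sn(M),\ c\ge b\}.
$$

Using the comparison of $K$-theory with cyclic homology \cite{CHW},
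the power operations on Hochschild homology \cite{L}, and a cubical
approximation of the bar resolution, we prove

\begin{theorem}\label{main}
Let $M$ be a submonoid of a $\QQ$-vector space, of finite rank $r$
and with trivial group of units, and let $R$ be a regular ring with
$\QQ\subset R$. Put $\beta=\beta(M)$ and $\nu=\nu(R,M)$.
\begin{itemize}
\item[(a)] If $M$ is normal, then the endomorphism $c_*$ of
$\tK_*(R[M])$ is nonzero for all $c<\beta$ and zero for all
$c>\beta$. In particular, $\beta\le\nu\le\beta+1$.
\item[(b)] If $M$ is normal and $\beta>1+r/2$, then $\nu=\beta$. The
same equality holds if $M$ is normal and finitely generated, and
either $r\le2$ or $\QQ[F]$ is Gorenstein for every face $F$ of $M$.
\item[(c)] If $M$ is seminormal, then $\beta\le\nu\le\beta+2$, and
$\nu=\beta$ if $\beta>2+r/2$.
\item[(d)] In general,
$\beta\le\nu\le\beta\cdot\min(\beta+2,\,3+r/2)$. In particular,
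$\nu$ is finite if and only if $\beta$ is.
\end{itemize}
\end{theorem}

For instance, for a singular normal affine toric surface $\nu$ is
the largest entry of the Hirzebruch--Jung continued fraction of the
cone of $M$. For the $n$th Veronese subring of a polynomial ring in
$r$ variables $\nu=\min(n,r)$. For every finitely generated monoid
$\beta$ is finite, so (d) gives back the theorem of \cite{G2} by a
filtered colimit argument. These facts are checked at the end of the
note.

One can also say what survives a dilation that is too small. For
$n\in\sn(M)\setminus\{0\}$ consider the finite dimensional spaces
$$
Q^q(n)=\ext^q(V_n/\QQ n)\Big/\big\langle u_1\wedge\cdots\wedge u_q\
:\ n=u_0+u_1+\cdots+u_q,\ \ u_j\in M\big\rangle .
$$

\begin{theorem}\label{image}
Let $R$ and $M$ be as in Theorem \ref{main}, with $M$ normal. If
$c>\min(\beta,\,1+r/2)$, then for all $i\ge0$
$$
c_*\tK_i(R[M])\ \cong\ \bigoplus_{m\in M\setminus\{0\}}\
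\bigoplus_{q=0}^{i}\ \Omega^{i-q}_{R/\QQ}\otimes_\QQ Q^q(cm).
$$
\end{theorem}

\noindent\emph{Notice.} For normal $M$, Theorem \ref{main} decides
whether $c_*=0$ for every $c$, except possibly when
$c=\beta\le1+r/2$. We have not settled this case in general, and we
know no normal monoid with $\nu=\beta+1$. We make no claim about
coefficient rings that do not contain $\QQ$.

\medskip The reduction to differential forms (Lemmas \ref{cdh} and
\ref{split}) adapts \cite[\S4]{CHWW1} and \cite[\S1]{CHWW2}. The
cokernel that gives our lower bound was used by Haesemeyer and
Henderson-Walshe \cite{HH} to detect the failure of $K$-regularity.
The spanning elements in the interior of an affine monoid form its
logarithmic Jacobian ideal, known from the theory of Nash blow-ups
\cite{GT}, and Lemma \ref{jacobian} is a toric form of the principle
that Jacobian ideals annihilate (co)homology; see \cite{IT}. Reading
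multigraded complexes as periodic cell complexes is an idea of
\cite{BS}, and rounding to lattice points occurs in the resolutions
of the diagonal in \cite{HHL}.

\medskip\noindent\emph{Conventions.} Rings are commutative and $R$
is a Noetherian regular ring containing $\QQ$. Tensor products,
K\"ahler forms, Hochschild and cyclic homology are taken over $\QQ$.
Bar and Hochschild complexes are normalized. The letters $M$ and $N$
denote submonoids of finite dimensional $\QQ$-spaces with trivial
group of units. The monomial of $m$ is $t^m$, and \emph{weight}
refers to the grading by $\gp(M)$. We write $x\le y$ if $y-x\in M$.
The monoid $M$ is \emph{normal} if $M=\gp(M)\cap\QQ_+M$,
\emph{seminormal} if $M=\sn(M)$, and \emph{affine} if it is finitely
generated. A \emph{face} of an affine monoid $M$ is the intersection
of $M$ with a face of the cone $\RR_+M$.

We use the following facts from \cite[Ch.~2]{BG}. The normalization
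and seminormalization of an affine monoid $M$ are affine, some
translate of the normalization by an element of $M$ lies in $M$, and
\begin{equation}\label{sn}
\sn(M)=\bigsqcup_F\ \gp(F)\cap\inte(\RR_+F),
\end{equation}
where $F$ runs through the faces and $\inte$ is the relative
interior. For $m$ in the part indexed by $F$ we have $V_m=\QQ F$.

\medskip Identify $u\in\gp(M)$ with the form $dt^u/t^u$ and put
$$
\tO_M=\bigoplus_{m\in\sn(M)}t^m\ext V_m\ \subset\
\Omega_{\QQ[\gp(M)]},\qquad\tO_{R,M}=\Omega_R\otimes\tO_M .
$$
For affine normal $M$ these are Danilov's forms \cite{D}. In weight
$m$ the de Rham differential is $d=d_R+m\wedge-$. If $m\ne0$, choose
a linear form $\lambda$ with $\lambda(m)=1$, and let $\iota$ be the
contraction with $\lambda$, extended to a graded derivation
vanishing on $\Omega_R$. In weight $m$ we then have
\begin{equation}\label{euler}
d\iota+\iota d=1,\qquad\iota^2=0.
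\end{equation}

For any $\QQ$-algebra the formula $\mu(f_0\otimes\cdots\otimes
f_q)=\frac1{q!}f_0\,df_1\cdots df_q$ defines a natural surjection
$HH_q\to\Omega^q$. It is multiplicative for the shuffle product,
satisfies $\mu B=d\mu$ for Connes' operator $B$, and is bijective
for smooth algebras \cite[\S\S1.3, 2.3, 3.4, 4.2]{L}. By Popescu's
theorem \cite{Sw}, $R$ is a filtered colimit of smooth
$\QQ$-algebras, so $HH_*(R)=\Omega_R$. We also write $\mu$ for the
composite $HH_*(R[M])\to\Omega_{R[M]}\to\tO_{R,M}$. The same formula
defines maps
$$
\bar\mu_i:\ \bigoplus_{m\ne0}HC_i(R[M])_m\longrightarrow
\bigoplus_{m\ne0}\big(\tO^i_{R,M}/d\tO^{i-1}_{R,M}\big)_m .
$$

For a scheme $X$ of finite type over $\QQ$ let $\cF(X)$ be the
homotopy fiber of $HC(X)\to\HH_\cdh(X,HC)$. We need the following
results from \cite[1.6, 2.1, 2.2, 2.4, 2.5, 2.7]{CHW}.
\begin{itemize}
\item[(i)] The homotopy fiber of $K(X)\to KH(X)$ is naturally
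equivalent to the suspension of $\cF(X)$.
\item[(ii)] The map $HC(X)\to\HH_\cdh(X,HC)$ respects the natural
Hodge decompositions, and $\mu$ induces isomorphisms
$$
\pi_n\HH_\cdh(X,HC^{(j)})\cong\HH^{2j-n}_\cdh(X,\Omega^{\le j}).
$$
\item[(iii)] Abstract blow-ups give Mayer--Vietoris sequences in cdh
cohomology. If $X$ is smooth, then $\cF(X)$ is contractible and
$H^*_\cdh(X,\Omega^q)$ is Zariski cohomology.
\end{itemize}

\begin{lemma}\label{cdh}
Let $M$ be affine, $R$ smooth over $\QQ$, and $X=\Spec R[M]$. Then
$H^p_\cdh(X,\Omega^q)=0$ for $p>0$, and restriction to the open
torus identifies $H^0_\cdh(X,\Omega^q)$ with $\tO^q_{R,M}$.
\end{lemma}

\begin{proof}
For a face $F$ the scheme $X_F=\Spec R[F]$ is a closed subscheme and
a retract of $X$. Let $\partial X_F$ be the union of the $X_G$ with
$G\subsetneq F$. Choose a toric resolution $Y$ of the normalization
of $\Spec\QQ[F]$, with toric boundary $D=\bigcup D_j$. The proper
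map $Y_R\to X_F$ is an isomorphism over the complement of $\partial
X_F$. By (iii) and the standard exact sequence
$$
0\to\Omega_Y(\log D)(-D)\to\Omega_Y\to\bigoplus_j\Omega_{D_j}\to
\bigoplus_{j<k}\Omega_{D_j\cap D_k}\to\cdots
$$
we get
\begin{align*}
H^p_\cdh(X_F,\partial X_F;\Omega)
&=H^p\big(Y_R,\Omega_{Y_R}(\log D_R)(-D_R)\big)\\
&=\Omega_R\otimes\ext\QQ F\otimes H^p(Y,\mathcal O_Y(-D)).
\end{align*}
Since $\mathcal O_Y(-D)$ is the canonical sheaf, this vanishes for
$p>0$ by the Grauert--Riemenschneider theorem. For $p=0$ the last
factor has the basis $t^m$, $m\in\gp(F)\cap\inte(\RR_+F)$.

Build $X$ by adding the $X_F$ one at a time, in order of dimension.
The exact sequences of pairs show that the higher cohomology of $X$
vanishes and that $H^0_\cdh(X,\Omega)$ has a filtration with
quotients $H^0_\cdh(X_F,\partial X_F;\Omega)$. The retraction $X\to
X_F$ maps $X_G$ into $\partial X_F$ unless $G\supset F$. So the
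pull-backs along the retractions split the filtration. Now restrict
to the open torus and use (\ref{sn}).
\end{proof}

\begin{lemma}\label{split}
There are isomorphisms, commuting with all dilations,
$$
\tK_i(R[M])\cong\Coker\bar\mu_i\oplus\Ker\bar\mu_{i-1},\qquad i\ge0.
$$
\end{lemma}

\begin{proof}
The isomorphisms will be natural in $R$ and for injective
homomorphisms of monoids. Both sides commute with the relevant
filtered colimits, so we may assume that $R$ is smooth and $M$ is
affine. Then $R[M]$ has a $\ZZ_+$-grading with degree zero part $R$,
whence $KH(R[M])=K(R)$. By (i), $\tK_i(R[M])=\pi_{i-1}\cF(X)$ for
$X=\Spec R[M]$.

Split off the retract $\Spec R$, which accounts for the weight $0$
and contributes nothing to $\cF(X)$. By (ii), Lemma \ref{cdh} and
(\ref{euler}), what remains of $\pi_n\HH_\cdh(X,HC^{(j)})$ is zero
for $j\ne n$ and is the target of $\bar\mu_n$ for $j=n$. So there is
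an exact sequence
$$
0\to\Coker\bar\mu_i\to\pi_{i-1}\cF(X)\to\Ker\bar\mu_{i-1}\to0 .
$$
The left term lies in the Hodge component $j=i$. The right term,
being contained in $HC_{i-1}$, lies in the components $j<i$. Thus
the Hodge decomposition splits the sequence naturally.
\end{proof}

We study the two summands separately.

\begin{lemma}\label{coker}
For every $c\in\NN$ we have
$$
c_*(\Coker\bar\mu_i)\cong\bigoplus_{m\in\sn(M)\setminus\{0\}}\
\bigoplus_{q=0}^i\Omega_R^{i-q}\otimes Q^q(cm).
$$
These groups vanish for all $i$ if and only if $cm$ is spanning for
all $m\in\sn(M)$.
\end{lemma}

\begin{proof}
We have $V_{cm}=V_m$ and $c_*(t^m\omega)=c^qt^{cm}\omega$ for
$\omega\in\ext^qV_m$. Hence $c_*$ maps the weight $m$ part of
$\Coker\bar\mu_i$ \emph{onto} the part of weight $n=cm$.

Let $W$ be the quotient of $\ext V_n$ by the span of the products
$u_1\wedge\cdots\wedge u_q$ with $n=u_0+\cdots+u_q$, $u_j\in M$,
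$q\ge0$. The complex $P=\Omega_R\otimes W$ is the weight $n$ part of
the cokernel of $\Omega_{R[M]}\to\tO_{R,M}$, so the weight $n$ part
of $\Coker\bar\mu_i$ is $P^i/dP^{i-1}$. The contraction $\iota$ acts
on $W$, because an omitted factor $u_j$ can be added to $u_0$. By
(\ref{euler}), $P=dP\oplus\iota P$, and so
$P/dP\cong\Omega_R\otimes\iota W$. The case $R=\QQ$ shows that
$\iota W\cong\bigoplus_qQ^q(n)$. This proves the formula.

Again by (\ref{euler}), $\iota W=0$ if and only if $W=0$. If $n$ is
spanning, then clearly $W=0$. The converse follows by looking at the
top exterior power of $V_n$.
\end{proof}

The second summand is controlled by the spaces
$$
T_M(m)=\Ker\big(\mu:HH_*(\QQ[M])_m\to\tO_M\big),\qquad m\in M.
$$
On them a dilation can be replaced by multiplication by a monomial.

\begin{lemma}\label{dilation}
For $m\in M$ and $c\in\NN$ we have $c_*T_M(m)=t^{(c-1)m}\,T_M(m)$.
If this space is zero for all $m\in M\setminus\{0\}$, then
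$c_*(\Ker\bar\mu_i)=0$ for all $i$.
\end{lemma}

\begin{proof}
The weight $m$ part of the Hochschild complex of $\QQ[M]$ is the
chain complex of the simplicial set $Z(m)$ whose $q$-simplices are
the tuples $(u_0,\ldots,u_q)\in M^{q+1}$ with sum $m$. The dilation
is the composite $Z(m)\to Z(m)^c\to Z(cm)$ of the diagonal and the
addition. Insert between the two the Alexander--Whitney map followed
by the Eilenberg--Zilber map; this has no effect on homology.

The resulting chain map cuts $(u_1,\ldots,u_q)$ in all ways into $c$
consecutive, possibly empty, blocks, gives a block with sum $v$ the
zeroth entry $m-v$, and takes the shuffle product. In each term the
zeroth entries add up to $(c-1)m+u_0$. Therefore
$$
c_*=t^{(c-1)m}\,\psi^c\quad\text{on}\quad HH_*(\QQ[M])_m,
$$
where $\psi^c$ fixes the zeroth tensor factor and acts on the others
as the $c$th convolution power of the identity of the shuffle Hopf
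algebra. This operator is multiplication by $c^j$ on the $j$th Hodge
component \cite[\S4.5]{L}. So it is invertible, and
$\mu\psi^c=c^q\mu$ in degree $q$. Hence $\psi^cT_M(m)=T_M(m)$, which
gives the first claim.

By the K\"unneth formula, the kernel of $\mu$ on $HH_*(R[M])_m$ is
$\Omega_R\otimes T_M(m)$. For a linear form $\lambda$, the
derivation $t^u\mapsto\lambda(u)t^u$ acts in weight $m$ as
$\lambda(m)$. By Goodwillie's theorem \cite[\S4.1]{L}, derivations
act as zero on the image of the periodicity operator $S$. So $S=0$
in nonzero weights, and there $B:HC_i\to HH_{i+1}$ is injective.
Since $\mu B=d\bar\mu_i$, the operator $B$ embeds $\Ker\bar\mu_i$ in
$\bigoplus_{m\ne0}\Omega_R\otimes T_M(m)$. It commutes with $c_*$,
and the second claim follows.
\end{proof}

It remains to find small monomials annihilating $T_M(m)$. In the
next three lemmas $M$ is affine of rank $r$, and we fix $m\in
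M\setminus\{0\}$. Put $L=\gp(M)$, $E=\RR\otimes_\ZZ L$ and
$C=\RR_+M$. A \emph{short chain} is a sequence
$\sigma=(x_0<\cdots<x_q)$ in $L$ with $x_q\le x_0+m$. Note that
\begin{equation}\label{hull}
p-x_0\in C\quad\text{and}\quad x_q-p\in C\qquad\text{for all}\
p\in\conv(\sigma).
\end{equation}

Suppose $a_1,\ldots,a_r\in M$ form a basis of $E$. Let $L_0\subset
L$ be the lattice they generate, and let $p_1,\ldots,p_r$ denote the
coordinates of $p\in E$ in this basis. For $x\in L$ and
$I\subset\{1,\ldots,r\}$ we have the \emph{cube}
$(x,I)=x+\sum_{j\in I}[0,1]a_j$; we write $a_I=\sum_{j\in I}a_j$.
The cubes with $x\in L_0$ are the cells of a decomposition of $E$.
For $n\in M$ and a short chain $\sigma$ let $E(\sigma,n)$ be the
union of the cells all of whose vertices $y$ satisfy $x_0\le y\le
x_q+n$.

\begin{lemma}\label{cubes}
Suppose there is a continuous map $\rho:E\to E$, commuting with the
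translations by $L_0$, such that $\rho(\conv(\sigma))\subset
E(\sigma,n)$ for every short chain $\sigma$. Then $t^n\,T_M(m)=0$.
\end{lemma}

\begin{proof}
The short chains form an abstract simplicial complex $\Delta$, and
$L$ acts freely on its simplices. Map $|\Delta|$ to $E$, affinely on
each simplex, and compose with $\rho$. We have
$E(\sigma',n)\subset E(\sigma,n)$ for $\sigma'\subset\sigma$. So
cellular approximation, performed inside the $E(\sigma,n)$ by
induction on dimension and one $L_0$-orbit at a time, gives an
$L_0$-equivariant cellular map which still carries each $\sigma$
into $E(\sigma,n)$. Let $g_0$ be the induced map of rational
cellular chains, and put
$$
g(\sigma)=\frac1{[L:L_0]}\sum_{v\in L/L_0}\big(v+g_0(\sigma-v)\big),
$$
where $v+{}$ denotes translation of cubes. This is an
$L$-equivariant chain map to the complex whose basis consists of all
cubes $(x,I)$, $x\in L$. It preserves the augmentations, and
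$g(\sigma)$ involves only cubes with $x_0\le x$ and $x+a_I\le
x_q+n$.

Put $A=\QQ[M]$. Let $\cB$ be the bar resolution of $A$ over
$A\otimes A$. Let $\cK$ be the Koszul complex over $A\otimes A$ of
the elements $t^{a_j}\otimes1-1\otimes t^{a_j}$, with basis $\xi_I$.
In weight $k$ these complexes have the $\QQ$-bases
\begin{align*}
&t^{x_0}\otimes t^{x_1-x_0}\otimes\cdots\otimes t^{x_q-x_{q-1}}
\otimes t^{k-x_q},&&0\le x_0<\cdots<x_q\le k,\\
&t^x\otimes\xi_I\otimes t^{k-x-a_I},&&0\le x,\quad x+a_I\le k,
\end{align*}
and their differentials are the simplicial and the cubical boundary.
Left multiplication by $t^u$ translates chains and cubes by $u$,
while right multiplication only changes $k$. The short chains span a
subcomplex $\cB'\subset\cB$ of free $A\otimes A$-modules. By the
previous paragraph, $g$ defines an $A\otimes A$-linear chain map
$\cB'\to\cK$ which raises weights by $n$.

Let $\alpha:\cK\to\cB$ be the antisymmetrization map; it replaces
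each cube by its standard triangulation. The maps $\alpha g$ and
$t^n\otimes1$ from $\cB'$ to $\cB$ have the same composite with
$\cB\to A$. Since $\cB'$ is free and $\cB$ is a resolution, they are
homotopic over $A\otimes A$.

Now apply $-\otimes_{A\otimes A}A$. Then $\cB$ becomes the
Hochschild complex, and $\cB'$ becomes a subcomplex containing the
whole weight $m$ part. Let $z$ be a cycle of weight $m$ with
$\mu(z)=0$, and write $g(z)=\sum_I\gamma_I\,t^{m+n-a_I}\xi_I$ with
$\gamma_I\in\QQ$. As $\alpha g(z)$ is homologous to $t^nz$, we have
$$
t^{m+n}\sum_I\gamma_I\bigwedge_{j\in I}a_j=\mu(\alpha
g(z))=t^n\mu(z)=0 .
$$
The $a_j$ are linearly independent, so all $\gamma_I$ vanish. Thus
$t^nz$ is a boundary.
\end{proof}

The maps $\rho$ will be obtained by rounding. For small $\epsilon>0$
let $\phi:\RR\to\RR$ be the continuous function which is linear on
the intervals of radius $\epsilon$ around the points of
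$\frac12+\ZZ$, and elsewhere sends a number to the nearest integer.
Then $\phi(s+1)=\phi(s)+1$, and both $\lfloor\phi(s)\rfloor$ and
$\lceil\phi(s)\rceil$ are within $\frac12+\epsilon$ of $s$.

\begin{lemma}\label{jacobian}
Let $a$ be the sum of $r$ linearly independent elements of $M$, and
let $n\in M$. If $L\cap\big(\frac12(n-a)+C\big)\subset M$, then
$t^n\,T_M(m)=0$.
\end{lemma}

\begin{proof}
Take the summands of $a$ as the basis, and obtain $\rho(p)$ by
applying $\phi$ to each coordinate of $p+n/2$. Let
$p\in\conv(\sigma)$, and let $y$ be a vertex of the smallest cell
containing $\rho(p)$. Then $y=p+n/2+\sum\delta_ja_j$ with
$|\delta_j|\le\frac12+\epsilon$. By (\ref{hull}), the lattice points
$y-x_0$ and $x_q+n-y$ lie in $\frac12(n-a)-\epsilon a+C$. The cone
$C$ is defined by finitely many linear forms, integral on $L$. So
for small $\epsilon$ this set contains the same lattice points as
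$\frac12(n-a)+C$. Hence $x_0\le y\le x_q+n$, and Lemma \ref{cubes}
applies.
\end{proof}

The next bound depends only on the rank.

\begin{lemma}\label{half}
Assume that the elements $u\in M$ with $u\le m$ span $E$, and let
$k\in\NN$. Then $t^{km}\,T_M(m)=0$ if $M$ is normal and
$k\ge(r+1)/2$, or if $M$ is seminormal and $k\ge(r+3)/2$.
\end{lemma}

\begin{proof}
Let $\ell$ be the largest dimension spanned by the summands in a
decomposition of $m$ into elements of $M$. From such a decomposition
pick $a_1,\ldots,a_{\ell-1}$, linearly independent modulo $m$, and
let $a_\ell$ be the sum of the other summands. Complete these
elements to a basis of $E$ by $a_{\ell+1},\ldots,a_r\in M$, so that
\begin{equation}\label{basis}
a_1+\cdots+a_\ell=m,\qquad 0\le a_j\le m\quad(j>\ell).
\end{equation}

For a short chain $\sigma$ the elements
$x_1-x_0,\ldots,x_q-x_{q-1},\,x_0+m-x_q$ of $M$ add up to $m$. Their
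span has dimension at most $\ell$ and contains $m$, whose last
$r-\ell$ coordinates are zero. So the projection of $\conv(\sigma)$
to these coordinates has dimension less than $\ell$.

Fix a small $\tau>0$. Up to translation by $L_0$ there are only
finitely many short chains. Therefore, for generic numbers
$s_{\ell+1},\ldots,s_r$ with $|s_j|<\tau/2$, and for every point $p$
of every $\conv(\sigma)$, at most $\ell-1$ of the numbers $p_j+s_j$,
$j>\ell$, belong to $\frac12+\ZZ$. By compactness we can choose
$\epsilon<\tau/2$ so that always at most $\ell-1$ of them are within
$2\epsilon$ of $\frac12+\ZZ$.

Let $\chi:\RR\to[0,1]$ be a continuous function of period $1$, equal
to $1$ within distance $\epsilon$ of $\frac12+\ZZ$ and to $0$ beyond
distance $2\epsilon$. For $j>\ell$ put
$$
h_j^\pm(p)=\max\Big(\pm\big(\phi(p_j+s_j)-p_j\big),\
\big(\tfrac12+\tau\big)\chi(p_j+s_j)\Big),
$$
and let $h^\pm=\sum_{j>\ell}h_j^\pm$. These functions are continuous
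and $L_0$-periodic. We have $0\le h_j^\pm\le\frac12+\tau$, and one
of $h_j^+(p)$, $h_j^-(p)$ is zero if $\chi(p_j+s_j)=0$. So on each
$\conv(\sigma)$
\begin{equation}\label{width}
h^-+h^+\le\big((r-\ell)+(\ell-1)\big)\big(\tfrac12+\tau\big)
=(r-1)\big(\tfrac12+\tau\big).
\end{equation}

Put $\theta=0$ in the normal case and $\theta=\frac12$ in the
seminormal case, so that $k\ge\frac{r+1}2+2\theta$. Define $\rho$ by
$$
\rho(p)_j=
\begin{cases}
\phi\big(p_j+h^-(p)+\theta+\frac12\big),&j\le\ell,\\
\phi(p_j+s_j),&j>\ell.
\end{cases}
$$
Let $p\in\conv(\sigma)$, and let $y$ be a vertex of the smallest
cell containing $\rho(p)$. Then
\begin{align*}
h^-(p)+\theta-\tau&\le y_j-p_j\le h^-(p)+\theta+1+\tau&&(j\le\ell),\\
-h_j^-(p)&\le y_j-p_j\le h_j^+(p)&&(j>\ell).
\end{align*}
Write $\preceq$ for the order on $E$ defined by $C$. From
(\ref{basis}) and (\ref{width}) we obtain
$$
(\theta-\tau)m\ \preceq\ y-p\ \preceq\
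\Big(\theta+\frac{r+1}2+r\tau\Big)m\ \preceq\ (k-\theta+r\tau)m .
$$
By (\ref{hull}), the lattice points $y-x_0$ and $x_q+km-y$ lie in
$(\theta-r\tau)m+C$. If $\tau$ is small enough in terms of $m$ and
$C$, then for $\theta=0$ they lie in $C$. For $\theta=\frac12$ they
lie in $\inte(C)$, because the hypothesis forces $m\in\inte(C)$. In
both cases they belong to $M$, by normality or by (\ref{sn}). Now
apply Lemma \ref{cubes} with $n=km$.
\end{proof}

\medskip\begin{proof}[Proof of Theorems \ref{main} and \ref{image}]
If $c_*=0$, then $cm$ is spanning for all $m\in\sn(M)$, by Lemmas
\ref{split} and \ref{coker}. Hence $\beta\le\nu$ for every $M$. If
$m\in M$ and $cm$ is spanning, then so is $(c+1)m$. Consequently,
for seminormal $M$ we have $c_*\ne0$ for every $c<\beta$.

Next we show that $t^{(c-1)m}T_M(m)=0$ for all $m\in
M\setminus\{0\}$ in each of the following cases:
\begin{itemize}
\item[(A)] $M$ is normal and $c>\beta$, or seminormal and
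$c>\beta+1$;
\item[(B)] $M$ is normal and $c>1+r/2$, or seminormal and $c>2+r/2$;
\item[(C)] $M$ is normal, $r\le2$ and $c\ge2$;
\item[(D)] $M$ is affine and normal, $\QQ[F]$ is Gorenstein for all
faces $F$, and $c=\beta$.
\end{itemize}

Represent an element of $T_M(m)$ by a cycle. Let $U$ be the finite
set consisting of $m$ and the entries of the tuples that occur in
this cycle. The element comes from $T_N(m)$ for any submonoid
$N\subset M$ containing $U$, and $m-u\in N$ for all $u\in U$. It is
enough to annihilate it over one such $N$.

In case (A) write $\beta m$ as a sum of elements spanning $V_m$, and
let $a$ be the sum of a basis chosen among them. Let $N\subset M$ be
the normalization, respectively the seminormalization, of the monoid
generated by these summands and $U$. It is affine and spans $V_m$.
For $n=(c-1)m$ the element $n-a$ lies in $N$, respectively in
$m+N\subset\inte(\RR_+N)$. So Lemma \ref{jacobian} applies to $N$.

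In case (B) let $N$ be the normalization, respectively the
seminormalization, of the monoid generated by $U$ alone. Then $\rank
N\le r$, and Lemma \ref{half} applies to $N$ with $k=c-1$.

In case (C) take the same normal monoid $N$. If it has rank $2$,
then $m=u+(m-u)$ for some $u\in U$ not proportional to $m$. So,
whether the rank is $1$ or $2$, Lemma \ref{jacobian} applies with
$a=m$ and $n=(c-1)m$.

In case (D) let $N$ be the smallest face containing $m$. By the
Danilov--Stanley criterion \cite[Ch.~6]{BG}, the Gorenstein property
means that $N\cap\inte(\RR_+N)=w+N$ for some $w$. As $\beta w$ is
spanning, there is a sum $a$ of $\rank N$ linearly independent
elements of $N$ with $\beta w-a\in N$. For $n=(\beta-1)m$ we have
$$
n-a+w=(\beta-1)(m-w)+(\beta w-a)\in N.
$$
If $x\in\gp(N)$ lies in $\frac12(n-a)+\RR_+N$, then
$x+w\in\frac12w+\RR_+N$ is an interior lattice point, whence $x\in
N$. So Lemma \ref{jacobian} applies again.

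By Lemma \ref{dilation}, in all four cases $c_*$ annihilates the
second summand in Lemma \ref{split}. Its image is then given by
Lemma \ref{coker}, and is zero if moreover $c\ge\beta$. This proves
Theorem \ref{image} and parts (a), (b), (c) of Theorem \ref{main},
except for an affine normal $M$ with $r\le2$ and $\beta=1$. In such
a monoid every indecomposable element is spanning and hence lies on
an extremal ray. So $M$ is free, and (D) applies.

For (d) we may assume $\beta<\infty$. The spaces $V_m$ are the same
for $M$ and $\sn(M)$, so $\beta(\sn(M))\le\beta$. Also
$\beta\cdot\sn(M)\subset M$. Put $k=\min(\beta+2,\,3+\lfloor
r/2\rfloor)$. The dilation of $M$ by $k\beta$ factors as
$$
M\subset\sn(M)\overset{k}{\longrightarrow}\sn(M)
\overset{\beta}{\longrightarrow}M .
$$
By (A), (B) and Lemma \ref{dilation}, the map $k_*$ annihilates
$T_{\sn(M)}(m)$ for $m\ne0$. So $(k\beta)_*T_M(m)=0$. Lemma
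\ref{dilation} now gives $t^{(c-1)m}T_M(m)=0$ for $c=k\beta$, and
therefore for all $c\ge k\beta$. For these $c$ both summands in
Lemma \ref{split} are annihilated, so $\nu\le k\beta$.
\end{proof}

\medskip\noindent\emph{Notice.} If $M$ is affine, then
$\beta(M)<\infty$. Indeed, for a nonzero face $F$ let $a$ be a sum
of $\rank F$ linearly independent elements of $F$, and let $f\in F$
translate the normalization of $F$ into $F$. The primitive support
forms of $\RR_+F$ take values $\ge1$ on every
$m\in\gp(F)\cap\inte(\RR_+F)$. So $cm-a\in F$ as soon as $c$ is at
least the largest value of these forms on $a+f$. By (\ref{sn}) this
bounds $\beta(M)$.

\medskip\noindent\emph{Notice.} Here are the two examples given
after Theorem \ref{main}.

Let $M$ be affine, normal, of rank $2$ and not free. Its Hilbert
basis $u_0,\ldots,u_{k+1}$, listed in order, satisfies
$u_{j-1}+u_{j+1}=b_ju_j$ with $b_j\ge2$. Consecutive elements form
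bases of $\gp(M)$, and $M$ is the union of the free monoids which
they generate. So an element that is not spanning is a multiple of
some $u_j$, $1\le j\le k$. The element $b_ju_j$ is spanning.
Conversely, if $cu_j$ is spanning, it is the sum of two elements
$su_{j-1}+s'u_j$ and $su_{j+1}+s''u_j$ of $M$ with $s\ge1$. The
lines through consecutive $u_j$ support $\conv(M\setminus\{0\})$, so
$s+s'\ge1$ and $s+s''\ge1$. Hence $c=sb_j+s'+s''\ge s(b_j-2)+2\ge
b_j$. Thus $\nu=\beta=\max b_j$. In particular, no bound in terms of
the rank exists. The union of the monoids defined by the initial
segments of an unbounded sequence $b_1,b_2,\ldots$ has rank $2$ and
$\nu=\infty$.

Let $M\subset\ZZ_+^r$ consist of the vectors whose coordinate sum is
divisible by $n$, and let $e_j$ be the standard basis. If $m\in M$
has $s$ nonzero coordinates, then $\dim V_m=s$. Both
$nm=\sum m_j(ne_j)$ and $sm=\sum_j(m+e_j-e_{j'})$ are spanning,
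where $j\mapsto j'$ permutes the support of $m$ cyclically. On the
other hand, if $m$ has coordinate sum $n$ and $s=\min(n,r)$, then a
decomposition of $cm$ has at most $c$ nonzero summands. So
$\beta=\min(n,r)$. If $n\ge r$, then $\nu=\beta$ by Theorem
\ref{main}(b). If $n<r$, this follows from Theorem \ref{main}(a),
since the dilation by $n$ factors through $\ZZ_+^r$.

\medskip\noindent\emph{Notice.} The range $c>1+r/2$ in (B) misses
the optimal one by at most one integer: for every $r\ge3$ there is
an affine normal monoid of rank $r$ such that no $c\le r/2$
annihilates the summand $\Ker\bar\mu_1$ of $\tK_2(\QQ[M])$.

Let $v=(1,\ldots,1)\in\ZZ^r$ for odd $r$ and $v=(2,1,\ldots,1)$ for
even $r$. Let $M\subset(\ZZ^r/\ZZ v)\times\ZZ$ be generated by
$(0,1)$ and the $(\pm e_j,1)$. It consists of the classes of the
$(x,h)$ with $\min_{s\in\ZZ}\|x-sv\|_1\le h$. For odd $r$ the
minimum over all real $s$ is attained at an integer. For even $r$ it
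may instead be attained at some $s\in\frac12+\ZZ$. Then its value
lies in $\frac12+\ZZ$, and the mean of the two integer values at
$s\pm\frac12$ exceeds it by at most $1$. In either case the minimum
over $\ZZ$ is the minimum over $\RR$, rounded up. So $M$ is normal.

Put $m=(0,2)$ and
$$
\eta=\sum_jv_j\big(t^{(-e_j,1)}dt^{(e_j,1)}-t^{(0,1)}dt^{(0,1)}\big)
\in T_M(m).
$$
Let $c\le r/2$, so that $2c<\|v\|_1$. In any decomposition of $cm$
into generators, the vectors $\pm e_j$ add up to zero already in
$\ZZ^r$. Therefore, for $0\le u\le cm$, the number $f(u)$ of plus
signs minus the number of minus signs in a decomposition of $u$ does
not depend on the decomposition. It is additive in $u$, so
$t^{cm-u}dt^u\mapsto f(u)$ is a linear form on the weight $cm$ part
of $\Omega^1_{\QQ[M]}$ (compare Altmann's description of the torsion
of $\Omega^1$, recalled in \cite[\S5]{HH}). This form vanishes on
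$dt^{cm}$ and takes the value $c\sum v_j\ne0$ on $c_*\eta$. Hence
$c_*\eta\ne0$ in $HC_1(\QQ[M])$.

\end{document}
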